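\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cat}{{\mathcal C}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Homeomorphism invariance and Fourier duality for Crane-Yetter observables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barrett, Garc\'\i a-Islas and Faria Martins conjectured that the Crane-Yetter state sum, with its labels fixed on a 2-complex in a four-manifold, can be normalised to give a PL invariant of the embedded complex. We prove this for every 2-complex, every labelling and every ribbon fusion category. We show further that the normalised sum is invariant under all orientation-preserving homeomorphisms, whether PL or not. For a modular category we prove a four-dimensional Fourier transform formula, which computes the invariant from the signature and the links of the vertices, and which contains the three-dimensional formula of the same authors. As an application, the invariants decide whether an oriented PL surface is locally flat.
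\end{abstract}

\section{Introduction}

This paper concerns the partition function obtained from the Crane-Yetter state sum by freezing the labels on a 2-complex $\Gamma$ in a four-manifold $W$. It was introduced for quantum ${\rm sl}_2$ by Barrett, Garc\'\i a-Islas and Faria Martins \cite{BGM}, who expressed it through the boundary of a regular neighbourhood of $\Gamma$. They conjectured that a suitable normalisation is invariant under PL homeomorphisms of $(W,\Gamma)$, proved this when all labels are trivial, and computed the examples of locally flat spheres and tori. We prove the conjecture in general and remove two of its restrictions: the category need not be modular, and the homeomorphism need not be PL. We also extend the Fourier transform theorem of \cite{BGM} from three dimensions to four.

The partition function was proposed as an expectation value in a topological phase of quantum gravity. This interpretation requires that it should not depend on the triangulation. Our results show that it does not even depend on the PL structure.

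Let $\cat$ be a ribbon fusion category over $\C$. Its simple objects are written $j,k,\ldots$, with $0$ the unit and $j^*$ the dual of $j$. Let $d_j$ be the dimension, $\theta_j$ the twist, and $S_{jk}$ the evaluation of the positive Hopf link. The $d_j$ are real and non-zero \cite{ENO}, so $N=\sum_jd_j^2$ is positive. Let $R$ be the complexified fusion ring.

Let $W$ be a closed connected oriented triangulated 4-manifold, and $\Gamma$ a union of $n\geq1$ triangles. Orient each triangle $t$ of $\Gamma$ and label it with a simple object $j_t$; reversing the orientation dualises the label. The state sum over the labels of all the other triangles is denoted $Z(W,\Gamma(j))$. It is defined in equation (\ref{statesum}).

The points at which $\Gamma$ is locally homeomorphic to $\R^2$ form a surface, whose components we call the \emph{sheets} of $\Gamma$. Two triangles belong to the same sheet exactly when they are connected by a chain of triangles, consecutive ones sharing an edge which lies in no third triangle of $\Gamma$. Orient each orientable sheet $s$, orient its triangles accordingly, and put $R_s=R$. For a non-orientable sheet, let $R_s$ be the quotient of $R$ by the ideal generated by the elements $j-j^*$. A homeomorphism $h$ of 2-complexes carries a family $x=(x_s)$, $x_s\in R_s$, to a family $h_*x$: the label $x_s$ moves to the sheet $h(s)$, and is dualised if the orientation is reversed.

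\begin{theorem}[Invariance]\label{thminv}
For every ribbon fusion category there is a multilinear function $I(W,\Gamma;x)$ of the labels $x_s\in R_s$ with the following properties.
\begin{enumerate}
\item[(a)] For every triangulation and every labelling,
$$\frac{N^n}{\prod_td_{j_t}}\,Z(W,\Gamma(j))=I(W,\Gamma;x),\qquad\text{where }x_s=\prod_{t\text{ in }s}j_t.$$
\item[(b)] If $h\colon(W,\Gamma)\to(W',\Gamma')$ is any homeomorphism preserving the orientation of the 4-manifold, then $I(W,\Gamma;x)=I(W',\Gamma';h_*x)$.
\end{enumerate}
\end{theorem}

The conjecture of \cite{BGM} is the case of quantum ${\rm sl}_2$ and PL maps $h$. The PL case has a short proof, given in section \ref{secpl}. A general homeomorphism need not respect regular neighbourhoods, or the links of vertices, and most of the work goes into this case. The orientation hypothesis is necessary, since the invariant depends on the signature $\sigma(W)$.

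Now suppose that $\cat$ is modular, and put $\kappa=N^{-1/2}\sum_j\theta_jd_j^2$. The link of a vertex $v$ in $\Gamma$ is a graph $G_v$ embedded in the link of $v$ in $W$. A labelling $k$ of the triangles labels the edges of all these graphs, and each edge of $\Gamma$ pairs a vertex of one graph with a vertex of another. Let $\langle\Gamma(k)\rangle$ be the product of the Reshetikhin-Turaev evaluations of the $G_v$, contracted along the edges of $\Gamma$. The framings are specified in section \ref{seclocal}.

\begin{theorem}[Fourier transform]\label{thmft}
For every modular category and every triangulation,
\begin{equation}\label{ft}
\sum_jZ(W,\Gamma(j))\prod_t\frac{S_{j_tk_t}}{d_{j_t}}=\kappa^{\sigma(W)}\langle\Gamma(k)\rangle .
\end{equation}
The formula also holds when $W$ has isolated singularities at vertices of $\Gamma$.
\end{theorem}

As $S$ is invertible, this determines the partition function. In comparison with \cite[Theorem 2]{BGM}, the regular neighbourhood and the signature of its complement have disappeared. When $W$ is the suspension of a 3-manifold, (\ref{ft}) gives the Fourier transform for the Turaev-Viro model \cite[Theorem 1]{BGM}, announced in \cite{Ba}.

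We use the handle description of the Crane-Yetter theory, which goes back to Roberts \cite{Ro} and was developed in \cite{BB,Wa,Th,CGHP}. The quantity $\langle\Gamma(k)\rangle$ is a version, for arbitrary 2-complexes, of the weight of a state in Turaev's shadow model \cite{Tu}; the shadow and Crane-Yetter invariants of closed manifolds are compared in \cite{Gu}. Reutter \cite{Re} proved homeomorphism invariance for closed manifolds without observables, using Gompf's theorem \cite{Go} that homeomorphic oriented 4-manifolds are stably diffeomorphic. We follow the same strategy. For smooth surfaces, where normal bundles give a homeomorphism of the exteriors, related stabilisation results are in \cite{Ga,GOP}. For a singular complex one obtains at first only an $h$-cobordism between the boundaries of the exteriors, as in the problem studied in \cite{HJ}. Section \ref{sectop} deals with this cobordism.

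Section \ref{secex} computes the invariant for surfaces and for finite groups. It was observed in \cite{BGM} that some non locally-flat spheres are detected. We show that, as the modular category varies, every non locally-flat oriented surface is detected.

\section{Handles}

\subsection{The handle formula}

Let $X$ be a compact oriented PL 4-manifold, decomposed with $h_i$ handles of index $i$, and let $X_1$ be the union of the 0- and 1-handles. Links are oriented and framed. Their components are labelled by elements of $R$, and evaluations are linear in each label.

A labelled link $K\subset\partial X_1$ is evaluated as follows. The strands crossing the belt sphere of a 1-handle determine an object $U$, the tensor product of their labels or the duals. Cut along this sphere and cap off with two balls. In the balls, join the strands to coupons $\varphi_a\in\Hom(0,U)$ and $\varphi^a\in\Hom(U,0)$ taken from dual bases, so that $\varphi^a\varphi_b=\delta_{ab}$. Doing this for all 1-handles leaves a ribbon graph in the boundary of each 0-handle. The product of the evaluations of these graphs, summed over the bases, is denoted $\langle K\rangle$.

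Let $L$ be the attaching link of the 2-handles and $\Omega=\sum_jd_j\,j\in R$. A labelled link $\gamma\subset\partial X$ can be isotoped into $\partial X_1\setminus L$. Put
\begin{equation}\label{handle}
Z(X,\gamma)=N^{(-h_0+h_1-h_2-h_3+h_4)/2}\,\langle L(\Omega)\cup\gamma\rangle .
\end{equation}
This is the Crane-Yetter-Kauffman theory evaluated on the boundary skein $\gamma$, normalised so that $Z(B^4)=N^{-1/2}$. We use the following known result.

\begin{proposition}[\cite{Wa,CGHP}; see also \cite{Th}]\label{proptqft}
For every ribbon fusion category, $Z(X,\gamma)$ is independent of the handle decomposition. It is invariant under isotopy of $\gamma$ in $\partial X$ and under orientation-preserving PL homeomorphisms of $(X,\gamma)$.
\end{proposition}

In the modular case, let $Z_{WRT}$ be the Witten-Reshetikhin-Turaev invariant, multiplicative over components and with $Z_{WRT}(S^3)=N^{-1/2}$. If $(M,\gamma)$ is cut along a 2-sphere and capped off with dual coupons as above, giving $(M',\gamma_a)$, then \cite{Tu}
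\begin{equation}\label{cut}
Z_{WRT}(M,\gamma)=N^{1/2}\sum_aZ_{WRT}(M',\gamma_a).
\end{equation}

\begin{lemma}\label{lemprops}
\begin{enumerate}
\item[(a)] Attaching a 3-handle away from $\gamma$ multiplies $Z(X,\gamma)$ by $N^{-1/2}$.
\item[(b)] Connected sum with $S^2\times S^2$ multiplies $Z(X,\gamma)$ by a non-zero constant depending only on $\cat$.
\item[(c)] If $\cat$ is modular, then $Z(X,\gamma)=\kappa^{\sigma(X)}Z_{WRT}(\partial X,\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from (\ref{handle}). In (b), a distant Hopf link is added to $L$, so the factor is $N^{-1}\sum_{jk}d_jd_kS_{jk}$. The sum $\sum_kd_kS_{jk}$ equals $Nd_j$ if $j$ is transparent, and zero otherwise \cite{Mu}. The factor is therefore the sum of $d_j^2$ over the transparent objects, which is positive.

Part (c) is the argument of \cite{Ro} and \cite[\S5.1]{BGM}. Take $X$ connected and $h_0=1$. In a modular category, a circle labelled $\Omega$ around a bundle of strands acts as $N$ times the insertion of dual coupons. So, if $h_3=h_4=0$, formula (\ref{handle}) is $\kappa^{\sigma(X)}$ times the surgery formula for $Z_{WRT}$. A 3-handle multiplies both sides by $N^{-1/2}$ and a 4-handle multiplies both by $N^{1/2}$. Neither changes the signature.
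\end{proof}

\subsection{The state sum}\label{secsum}

For a simplex $\tau$ of $W$, let $H_\tau$ be the star of its barycentre in the second derived subdivision. These balls form the dual handle decomposition, in which $H_\tau$ has index $4-\dim\tau$. For an oriented triangle $t$, the belt circle of $H_t$ is the oriented circle $\lambda_t=\partial(t\cap H_t)$. Orient the attaching circle $\gamma_t$ to have linking number $-1$ with $\lambda_t$ in $\partial H_t$. Then $\lambda_t$, pushed to the edge of the belt region, is a positive meridian of $\gamma_t$ in the boundary of the 1-handlebody.

Let $w_i$ be the number of $i$-simplexes of $W$. The partition function is
\begin{equation}\label{statesum}
Z(W,\Gamma(j))=N^{(w_0-w_1-w_2+w_3-w_4)/2}\sum_{j_t,\ t\not\subset\Gamma}\langle L(j)\rangle\prod_{t\subset W}d_{j_t}.
\end{equation}
Each 0-handle contributes a $15j$-symbol to $\langle L(j)\rangle$. Thus (\ref{statesum}) is the state sum of \cite{CKY} with the labels on $\Gamma$ fixed, multiplied by $N^{-\chi(W)/2}$ as in \cite{BGM}.

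Let $\Gamma$ have $f_0$ vertices and $f_1$ edges. Let $X$ be the union of the $H_\tau$ with $\tau\not\subset\Gamma$, and let $\gamma(j)\subset\partial X$ consist of the circles $\gamma_t$ for $t\subset\Gamma$, labelled $j_t$. The manifold $X$ has $f_0$ fewer 4-handles, $f_1$ fewer 3-handles and $n$ fewer 2-handles than $W$. Comparison of (\ref{handle}) and (\ref{statesum}) gives
\begin{equation}\label{exterior}
Z(W,\Gamma(j))=N^{\chi(\Gamma)/2-n}\,Z(X,\gamma(j))\prod_{t\subset\Gamma}d_{j_t}.
\end{equation}
With lemma \ref{lemprops}(c), this extends \cite[Theorem 2]{BGM} to all modular categories.

\subsection{PL invariance}\label{secpl}

The obstacle noted in \cite{BGM} is the need to follow the link $\gamma$ when the regular neighbourhood is changed. We avoid it by removing a ball from each sheet before taking the neighbourhood.

A \emph{marking} of $(W,\Gamma)$ is a choice of disjoint balls $B_s$, one for each sheet. Here $(B_s,B_s\cap\Gamma)$ is a regular neighbourhood in $(W,\Gamma)$ of a point of $s$ at which the pair is PL locally flat. The disc $B_s\cap\Gamma$ is given an orientation, which is that of $s$ if $s$ is orientable. Put
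$$W_0=W\setminus\bigcup_s\interior B_s,\qquad\Gamma_0=\Gamma\cap W_0.$$
Let $A$ be a regular neighbourhood of $\Gamma_0$ in $W_0$ which meets the boundary regularly. The \emph{exterior} $X$ is the closure of $W_0\setminus A$. Its boundary is
$$\partial X=E\cup\bigcup_s\nu_s,\qquad E=X\cap A,\quad\nu_s=X\cap\partial B_s.$$
Each $\nu_s$ is a solid torus, the exterior of the unknot $\Gamma\cap\partial B_s$. Its core $\mu_s$ is the \emph{meridian} of $s$. It is given the zero framing in $\partial B_s$, and oriented to have linking number $-1$ there with $\partial(B_s\cap\Gamma)$. Write $\mu(x)$ for the link of meridians with labels $x_s\in R$.

\begin{definition}\label{defI}
$I(W,\Gamma;x)=N^{\chi(\Gamma)/2}Z(X,\mu(x))$.
\end{definition}

\begin{lemma}\label{lemunique}
Up to orientation-preserving PL homeomorphism, $(X,\mu)$ does not depend on the marking or on $A$.
\end{lemma}

\begin{proof}
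The pair is PL locally flat at every point of a sheet other than a vertex, so the locally flat points of a sheet form a connected surface. Any two of them are related by a PL ambient isotopy preserving $\Gamma$, supported near a path joining them. On a non-orientable sheet the path can be chosen to match any given local orientations. By the uniqueness of regular neighbourhoods of pairs \cite[Chapter 4]{RS}, any two markings are therefore ambient isotopic.

For a fixed marking, any two choices of $A$ are related by an ambient isotopy of $W_0$ fixing $\Gamma_0$ \cite[Chapter II]{Hu}. This restricts to an isotopy of each sphere $\partial B_s$. It therefore takes solid torus to solid torus, and preserves the framing and orientation of the core.
\end{proof}

\begin{proof}[Proof of theorem \ref{thminv}(a), and of (b) for PL maps]
By lemma \ref{lemunique} and proposition \ref{proptqft}, $I$ is well defined and is a PL invariant. We must compare it with the state sum.

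Choose a triangle $t_s$ in each sheet, and let $\Gamma_1$ be $\Gamma$ with the interiors of these triangles removed. The balls $B_s=H_{t_s}$ form a marking. The union $A$ of the $H_\tau$ with $\tau\subset\Gamma_1$ is the derived neighbourhood of $\Gamma_1$ in $W$. It is also a neighbourhood of $\Gamma_0=A\cap\Gamma$ in $W_0$. The usual collapse of a derived neighbourhood, carried out only in the simplexes not in $\Gamma$, collapses $A$ to $\Gamma_0$. Moreover $A\cap\partial B_s$ is the belt region of $H_{t_s}$, a regular neighbourhood of $\lambda_{t_s}$. So $A$ is an allowed choice. The exterior is then the manifold $X$ of section \ref{secsum}, and $\mu_s=\gamma_{t_s}$.

For a triangle $t\subset\Gamma$, the set $H_t\cap X$ is a solid torus, fibred by parallels of the framed curve $\gamma_t$. If an edge $e$ lies in exactly two triangles $t,t'$ of $\Gamma$, then
$$H_e\cap X\cong(S^2\setminus\text{two open discs})\times[0,1].$$
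This joins the solid tori of $t$ and $t'$ along fibred annuli, and the fibration extends across it. For each sheet $s$ we obtain in this way a circle bundle in $\partial X$. Its base is a connected surface, orientable exactly when $s$ is. The curves $\gamma_t$ with $t$ in $s$ are fibres, framed by neighbouring fibres, and the orientation of a fibre is determined by a local orientation of the base.

Move all these fibres next to $\gamma_{t_s}$. Parallel curves can be replaced by a single curve labelled with the product of their labels, so $Z(X,\gamma(j))=Z(X,\mu(x))$. If $s$ is non-orientable, one of two parallel fibres can be carried round a loop which reverses it. Thus the labels $yj$ and $yj^*$ give the same value for every $y\in R$, and $I$ depends only on the class of $x_s$ in $R_s$. Equation (\ref{exterior}) now gives (a).
\end{proof}

The same construction gives a fact needed later.

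\begin{lemma}\label{lemprime}
Each component of $E$ has the form $E_1\#\cdots\#E_p\,\#\,r(S^1\times S^2)$, where $p\geq1$, $r\geq0$, and each $E_i$ is irreducible with boundary a non-empty union of tori.
\end{lemma}

\begin{proof}
In each sheet choose a tree, rooted at $t_s$, which connects the triangles across edges lying in exactly two triangles. Collapsing the triangles in order of distance from the root collapses $\Gamma_1$ to a graph. So each component of $A$ is an orientable 1-handlebody, with boundary $S^3$ or a connected sum of copies of $S^1\times S^2$. The corresponding component of $E$ is the exterior of a non-empty link in this boundary. A closed prime summand of the exterior is a prime summand of the closed manifold, and hence is $S^1\times S^2$.
\end{proof}

\section{The Fourier transform}

In this section $\cat$ is modular. We allow the link of a vertex of $\Gamma$ to be any closed connected oriented 3-manifold, provided that $W$ is a manifold elsewhere. Equations (\ref{statesum}) and (\ref{exterior}) are unaffected.

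\subsection{The local evaluation}\label{seclocal}

Let $Y$ be the union of $X$ and the handles $H_t$ for $t\subset\Gamma$. It is the exterior of the 1-skeleton of $\Gamma$. If $W$ is a manifold, then $\sigma(Y)=\sigma(W)$ by Novikov additivity, because a 1-handlebody has zero signature. In the singular case we take this as the definition of $\sigma(W)$.

The link $\lambda=\Gamma\cap\partial Y$ consists of the belt circles $\lambda_t$. Frame $\lambda_t$ by the product structure of $H_t$ and label it $k_t$. For each edge $e$ of $\Gamma$ the manifold $\partial Y$ contains a 2-sphere, a copy of the link of $e$. Cut along all these spheres and insert dual coupons, indexed collectively by $a$. The result has one component $M_v$ for each vertex $v$ of $\Gamma$. This is the link of $v$, oriented as the boundary of the complement of its star. It contains a ribbon graph $G_v(k,a)$, whose underlying graph is the link of $v$ in $\Gamma$.

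\begin{definition}
$\displaystyle\langle\Gamma(k)\rangle=\sum_a\prod_vN^{1/2}Z_{WRT}\bigl(M_v,G_v(k,a)\bigr).$
\end{definition}

When $M_v=S^3$, the factor for $v$ is the ordinary evaluation of the ribbon graph.

\subsection{Proof of Theorem \ref{thmft}}

Isotope each $\lambda_t$ in $\partial Y$ to a zero-framed positive meridian of $\gamma_t$. A meridian labelled $k$ on a strand labelled $j$ can be removed at the cost of a factor $S_{jk}/d_j$. Hence the left-hand side of (\ref{ft}) is
$$N^{(w_0-w_1-w_2+w_3-w_4)/2}\,\langle L(\Omega)\cup\lambda(k)\rangle .$$
The manifold $Y$ contains all the 0-, 1- and 2-handles of $W$, and omits $f_1$ 3-handles and $f_0$ 4-handles. By (\ref{handle}) and lemma \ref{lemprops}(c), the expression equals
$$N^{(f_0-f_1)/2}Z(Y,\lambda(k))=N^{(f_0-f_1)/2}\kappa^{\sigma(W)}Z_{WRT}(\partial Y,\lambda(k)).$$
Applying (\ref{cut}) once for each edge gives
$$Z_{WRT}(\partial Y,\lambda(k))=N^{(f_1-f_0)/2}\langle\Gamma(k)\rangle,$$
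and the theorem follows.\qed

\medskip
Since $\sum_kS_{jk}S_{l^*k}=N\delta_{jl}$, the inverse formula is
\begin{equation}\label{inverse}
\frac{N^n}{\prod_td_{j_t}}\,Z(W,\Gamma(j))=\kappa^{\sigma(W)}\sum_k\langle\Gamma(k)\rangle\prod_tS_{j_t^*k_t}.
\end{equation}

\subsection{Suspensions}

We explain how the three-dimensional theorem is contained in (\ref{ft}). Take quantum ${\rm sl}_2$, and let $G$ be a union of $m$ edges, with $u$ vertices, in a closed connected oriented 3-manifold $M$. Let $(W,\Gamma)$ be the suspension of $(M,G)$. Each edge of $G$ gives an upper and a lower triangle, and $\chi(\Gamma)=2-u+m$. The exterior $X$ is the product of the exterior of $G$ with an interval, so $\sigma(X)=0$; also $\sigma(W)=0$.

Label the upper triangles by $j$ and the lower ones by $0$. By \cite[Theorem 5]{BGM}, the Turaev-Viro observable $Z(M,G(j))$ is $N^{-(u+m)/2}Z_{WRT}(\partial X,\gamma(j))\prod d_j$. Therefore (\ref{exterior}) gives
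$$Z(W,\Gamma(j,0))=N^{1-m}Z(M,G(j)).$$

Now consider $\langle\Gamma(k,k')\rangle$. The coupons on an edge of $G$ contribute $\delta_{kk'}/d_k$. The graph at a vertex of $G$ is planar, and pairs the coupons on the two edges leading to the suspension points. Those two points contribute the evaluations of $G$ in $M$ and in $\overline M$. The contraction of these two evaluations is the relativistic invariant $Z_R$ of \cite{BGM}, and so
$$\langle\Gamma(k,k')\rangle=N\,Z_R(M,G(k))\prod\delta_{kk'}/d_k .$$
Multiply (\ref{ft}) by $\prod(d_{k'}/N)$ and sum over $k'$. This sets the lower labels to $0$. Cancelling $N^{1-m}$ leaves
$$\sum_jZ(M,G(j))\prod S_{jk}/d_j=Z_R(M,G(k)),$$
which is \cite[Theorem 1]{BGM}.

\section{Topological invariance}\label{sectop}

From now on $W$ is a manifold. Let $h\colon(W,\Gamma)\to(W',\Gamma')$ be an orientation-preserving homeomorphism, and orient the orientable sheets of $\Gamma'$ by means of $h$. Primes denote the objects associated with $(W',\Gamma')$. We shall prove the following.

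\begin{proposition}\label{propstable}
One can attach the same number of 3-handles to $X$ and to $X'$, away from the meridians, so that the resulting manifolds $\widehat X$ and $\widehat X'$ have the following property. For some $q$ there is an orientation-preserving PL homeomorphism
$$\widehat X'\,\#\,q(S^2\times S^2)\longrightarrow\widehat X\,\#\,q(S^2\times S^2)$$
which takes the framed oriented meridian of $h(s)$ to that of $s$, for every sheet $s$.
\end{proposition}

The 3-handles do not affect the state sum, apart from a scalar. Their purpose is to make the region in which the two exteriors differ aspherical.

\subsection{Straightening at a point}

We use the theorem of Freedman and Quinn \cite[\S9.3]{FQ} on a closed locally flat surface in a 4-manifold. It states that a normal vector bundle given near a closed subset of the surface extends to the whole surface, and that any two normal vector bundles are related by a bundle isomorphism and an ambient isotopy fixing the surface. Arguments like the following one appear in \cite{Li}.

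\begin{lemma}\label{lemstraight}
Let $g\colon\R^4\to\R^4$ be an open embedding with $g(0)=0$ and $g^{-1}(\R^2)=\R^2$, which preserves the orientations of both $\R^4$ and $\R^2$. There is a compactly supported homeomorphism $c$ of $(\R^4,\R^2)$ such that $cg$ is the identity near $0$.
\end{lemma}

\begin{proof}
By the Schoenflies theorem in the plane, $g|\R^2$ agrees near $0$ with the end of a compactly supported isotopy of $\R^2$. Extend this isotopy to $\R^2\times\R^2$ by damping it in the second factor. Composing with its inverse, we may assume that $g|\R^2$ is the identity near $0$.

Compactify to $(S^4,S^2)$. Take the image under $g$ of the standard normal bundle near $0$, and the standard bundle near $\infty$, and extend these to a normal bundle of $S^2$. By uniqueness, there is an orientation-preserving homeomorphism $c$ of $S^4$, fixing $S^2$, which carries this bundle linearly to the standard one. So $cg$ near $0$, and $c$ near $\infty$, both have the form $(y,z)\mapsto(y,b(y)z)$ in bundle coordinates, with $b(y)\in GL_2^+(\R)$.

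Since $GL_2^+(\R)$ is connected, these two germs extend to homeomorphisms of the pair supported in small disjoint neighbourhoods of $0$ and $\infty$. Compose $c$ with their inverses. Then $cg$ is the identity near $0$, and $c$ is the identity near $\infty$.
\end{proof}

In each sheet choose a point which lies in the interior of a triangle and whose image does too. This is possible because the 1-skeleta are nowhere dense in the 2-complexes. Apply lemma \ref{lemstraight} in PL charts at these points. This makes $h$ PL near them, without changing its effect on the sheets or their orientations. We can therefore choose markings such that $h$ maps $B_s$ onto $B'_{h(s)}$ by a PL homeomorphism, preserving the orientation of the disc.

Use $h$ to identify $(W_0,\Gamma_0)$ with $(W_0',\Gamma_0')$. We now have one pair with two PL structures, which agree on the boundary.

\subsection{The cobordism between the exteriors}

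Choose regular neighbourhoods of $\Gamma_0$,
$$A'_1\supset A\supset A'\supset A_1,$$
each a neighbourhood of the next, with $A,A_1$ regular for the first PL structure and $A',A_1'$ for the second. Use $A$ and $A'$ to define $X$ and $X'$. Then $X'=X\cup_EV$, where $V$ is the closure of $A\setminus A'$.

The frontiers $E$ and $E'$ are bicollared, so $V$ is a compact topological manifold. Its boundary consists of $E$, $E'$ and $V\cap\partial W_0$. The last part lies between nested PL regular neighbourhoods of unknots, so it is a PL product $\partial E\times[0,1]$. In particular $\nu_s$ is a concentric solid torus in $\nu'_{h(s)}$, and we may take $\mu'_{h(s)}=\mu_s$.

\begin{lemma}\label{lemhcob}
The inclusions $E\to V$ and $E'\to V$ are homotopy equivalences.
\end{lemma}

\begin{proof}
A regular neighbourhood with $\Gamma_0$ removed is the product of its frontier with a half-open interval. In the sequence
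$$A_1\setminus\Gamma_0\to A'\setminus\Gamma_0\to A\setminus\Gamma_0\to A_1'\setminus\Gamma_0,$$
both composites of two consecutive maps are therefore homotopy equivalences. Hence so is the middle map. It follows that the inclusions of both $E$ and $E'$ in $A\setminus\Gamma_0$ are homotopy equivalences. Finally, $A\setminus\Gamma_0=V\cup_{E'}(A'\setminus\Gamma_0)$ deformation retracts to $V$.
\end{proof}

\subsection{Splitting along spheres}

The following construction is made for each component of $V$ separately. To simplify the notation, suppose that $V$, and hence $E$ and $E'$, are connected.

Decompose $E$ as in lemma \ref{lemprime}. Attach $p-1+r$ three-handles to $E\times[0,1]$, along spheres in $E\times1$, so that this end becomes $E_1\sqcup\dots\sqcup E_p$. Call the result $P$. Make the same construction for $E'$, attach it to $V$ along $E'\times0$, and call the union $P'$. Put
$$\widehat X=X\cup_EP,\qquad\widehat X'=X\cup_EP'.$$
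These are $X$ and $X'$ with 3-handles attached, and they carry the corresponding PL structures. Using the product structures on the sides, write
$$\partial P=C\cup\bigsqcup_iE_i,\qquad\partial P'=C\cup\bigsqcup_lE'_l,\qquad C=E\cup(\partial E\times[0,1]).$$

Turning the handles upside down shows that $P$ is homotopy equivalent to $\bigsqcup E_i$ with arcs attached. Each $E_i$ is irreducible with infinite fundamental group, hence aspherical. So $P$ is aspherical. By lemma \ref{lemhcob}, the same holds for $P'$. The inclusions of $C$ in $P$ and in $P'$ induce isomorphisms of fundamental groups, which we use to identify both with $\pi=\pi_1(E)$. The identity of $C$ therefore extends to a homotopy equivalence $F\colon P'\to P$.

Since $\chi(E)=\chi(E')=0$, the numbers of 3-handles are $-\chi(P)$ and $-\chi(P')$. So they are equal.

\begin{lemma}\label{lemboundary}
The map $F$ is homotopic, relative to $C$, to a map which restricts to a PL homeomorphism $\partial P'\to\partial P$.
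\end{lemma}

\begin{proof}
The groups $\pi_i=\pi_1(E_i)$ are factors in a free product decomposition of $\pi$, whose remaining factor is free. The same is true of the groups $\pi'_l=\pi_1(E'_l)$.

We claim that each $\pi'_l$ is conjugate into some $\pi_i$. If $E'_l$ has incompressible boundary, then $\pi'_l$ is non-cyclic and freely indecomposable \cite[Theorem 7.1]{He}, and the claim follows from the Kurosh subgroup theorem. Otherwise $E'_l$ is a solid torus, and $\pi'_l$ is the image of the fundamental group of a component of $\partial C$. That component is also a boundary torus of some $E_i$, which proves the claim.

By symmetry, each $\pi_i$ is conjugate into some $\pi'_l$. In a free product, $g\pi_ig^{-1}\cap\pi_{i'}$ is trivial unless $i=i'$ and $g\in\pi_i$. It follows that the conjugates of the $\pi_i$ and the conjugates of the $\pi'_l$ form the same family $\mathcal G$ of subgroups. Distinct members of $\mathcal G$ intersect trivially.

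In the universal cover $\widetilde P$, call a component of the preimage of $\bigsqcup E_i$ a \emph{piece}, and define the pieces of $\widetilde P'$ similarly. In each cover, taking stabilisers gives a bijection from the pieces to $\mathcal G$. Both covers contain the universal cover of $C$.

Let $T$ be a component of the preimage of $\partial C$. Its stabiliser is non-trivial, because a boundary torus of an orientable 3-manifold has non-zero image in its rational first homology. So the stabiliser lies in exactly one member $G$ of $\mathcal G$. In both covers, $T$ must be a boundary component of the piece with stabiliser $G$. Thus pieces with the same stabiliser have the same boundary.

Let $G$ stabilise pieces lying over $E_i$ and $E'_l$. The aspherical space $\widetilde P/G$ contains $E_i$ as a deformation retract. The map $F|E'_l$ lifts to $\widetilde P/G$, and by the previous paragraph the lift takes $\partial E'_l$ identically onto $\partial E_i$. Hence $F|E'_l$ is homotopic, relative to the boundary, to a map $E'_l\to E_i$ which is the identity on the boundary and an isomorphism on fundamental groups.

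By Waldhausen's theorem \cite[Theorem 6.1]{Wd}, such a map between orientable irreducible 3-manifolds with non-empty incompressible boundary is homotopic, relative to the boundary, to a PL homeomorphism. The same holds for solid tori: the boundary map preserves the meridian, so it extends to a homeomorphism, and the two maps are homotopic by asphericity.

The correspondence between the $E'_l$ and the $E_i$ is a bijection, as both sets correspond to the conjugacy classes in $\mathcal G$. Extending the homotopies over $P'$ proves the lemma.
\end{proof}

We now apply a theorem of Khan \cite[Corollary 1.23]{Kh}. Let $P$ be a compact aspherical topological 4-manifold whose fundamental group $\pi$ satisfies the Farrell-Jones conjecture in $L$-theory and has ${\rm Wh}(\pi\times\Z^i)=0$ for all $i$. Then every homotopy equivalence $P'\to P$ which is a homeomorphism on the boundary is topologically $s$-bordant, relative to the boundary, to a homeomorphism.

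Our group $\pi$ is a torsion-free 3-manifold group. It satisfies these hypotheses because 3-manifold groups satisfy the $K$- and $L$-theoretic Farrell-Jones conjectures with coefficients \cite{BFL}. So there is an $s$-cobordism, relative to the boundary, from $P'$ to $P$. Glue these cobordisms, one for each component of $V$, to $X\times[0,1]$. We obtain:

\begin{lemma}\label{lemrelh}
There is a PL homeomorphism $f\colon\partial\widehat X'\to\partial\widehat X$, equal to the identity on each $\nu_s$, and an oriented topological $h$-cobordism from $\widehat X'$ to $\widehat X$ whose restriction to the boundary is the mapping cylinder of $f$.\qed
\end{lemma}

\subsection{Stabilisation}

In dimensions three and four we may pass freely between PL and smooth structures, and assume after an isotopy that $f$ is a diffeomorphism. The next lemma is a relative form of Gompf's theorem \cite{Go}. We include a proof because control of the boundary map is essential here.

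\begin{lemma}\label{lemgompf}
Let $X_0$ and $X_1$ be compact connected oriented smooth 4-manifolds, and $f\colon\partial X_1\to\partial X_0$ a diffeomorphism. Suppose that there is an oriented topological $h$-cobordism $Q$ between them which restricts to the mapping cylinder of $f$. Then $f$ extends to a diffeomorphism $X_1\#q(S^2\times S^2)\to X_0\#q(S^2\times S^2)$ for some $q$.
\end{lemma}

\begin{proof}
Let $B$ be the normal 1-type of $X_0$. By \cite[Proposition 2]{Kr}, a $B$-structure on an oriented manifold consists of a map $u$ to $K(\pi_1X_0,1)$ and, if the universal cover of $X_0$ is spin, a trivialisation of $w_2-u^*w$. Here $w$ is the class which pulls back to $w_2(X_0)$. This description applies equally to topological manifolds.

Kreck's theorem \cite[Theorem 2]{Kr} gives the conclusion under the following conditions: the Euler characteristics agree, the two manifolds have 2-connected $B$-structures which agree under $f$, and $X_0\cup_f\overline{X_1}$ bounds a smooth $B$-manifold. Since $Q$ is an $h$-cobordism, the Euler characteristics agree. The $B$-structure of $X_0$ extends over $Q$, and restricts to a 2-connected structure on $X_1$. It remains to replace $Q$ by a smooth manifold.

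The only obstruction to extending the smooth structure of $\partial Q$ over the 5-manifold $Q$ is the Kirby-Siebenmann class in $H^4(Q,\partial Q;\Z_2)\cong H_1(Q;\Z_2)$ \cite{KS}. Represent it by an embedded circle. As $Q$ is orientable, the circle has a neighbourhood $S^1\times D^4$. Replace this by $S^1\times E_8^\circ$, where $E_8^\circ$ is Freedman's $E_8$-manifold with an open ball removed.

The $B$-structure extends over the new part, since $E_8^\circ$ is simply connected and spin. The first homology is unchanged. The $E_8$-manifold has non-zero Kirby-Siebenmann invariant, so the obstruction changes by the class of the circle and becomes zero. The new manifold is the required smooth $B$-bordism.
\end{proof}

\subsection{Proof of Theorem \ref{thminv}(b)}

The exteriors are connected, because $\Gamma$ has codimension two. So lemmas \ref{lemrelh} and \ref{lemgompf} prove proposition \ref{propstable}. By proposition \ref{proptqft} and lemma \ref{lemprops}(b),
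$$Z(\widehat X,\mu(x))=Z(\widehat X',\mu'(h_*x)).$$
The same number of 3-handles was attached on each side, so lemma \ref{lemprops}(a) gives $Z(X,\mu(x))=Z(X',\mu'(h_*x))$. Finally $\chi(\Gamma)=\chi(\Gamma')$, and the result follows from definition \ref{defI}.\qed

\section{Examples}\label{secex}

\subsection{Surfaces}

Let $\cat$ be modular, and let $\Gamma=\Sigma$ be a closed connected oriented PL surface, not necessarily locally flat. There is a single sheet. Each graph $G_v$ is an oriented knot in $M_v=S^3$, and $\Sigma$ is locally flat exactly when all these knots are trivial. Let $K$ be their connected sum. Let $J_K(k)$ be the evaluation of $K$ with zero framing and label $k$, divided by $d_k$. This quantity is multiplicative under connected sum.

The coupons on the edges force all the labels $k_t$ to have a common value $k$, and contribute $d_k^{-f_1}$. The framing of $\lambda$ extends to a normal framing of $\Sigma$ outside the balls $H_v$. The resulting framings of the knots, measured in the spheres $\partial H_v$, add up to the self-intersection number $\Sigma\cdot\Sigma$. Since $M_v$ has the opposite orientation to $\partial H_v$,
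$$\langle\Sigma(k)\rangle=d_k^{f_0-f_1}\,\theta_k^{-\Sigma\cdot\Sigma}J_K(k).$$
Label one triangle $j$ and the others $0$. Then (\ref{inverse}) gives
\begin{equation}\label{surface}
I(W,\Sigma;j)=\kappa^{\sigma(W)}\sum_kS_{j^*k}\,d_k^{\chi(\Sigma)-1}\,\theta_k^{-\Sigma\cdot\Sigma}J_K(k).
\end{equation}
This extends the formulae of \cite{BGM} for locally flat spheres and tori to every genus and to arbitrary singularities.

\begin{corollary}
The surface $\Sigma$ is locally flat if and only if, for every modular category and every $j$,
$$I(W,\Sigma;j)=\kappa^{\sigma(W)}\sum_kS_{j^*k}\,d_k^{\chi(\Sigma)-1}\,\theta_k^{-\Sigma\cdot\Sigma}.$$
\end{corollary}

\begin{proof}
By (\ref{surface}) and the invertibility of $S$, the condition says that $J_K(k)=1$ for all $k$ in all modular categories. This holds if $\Sigma$ is locally flat.

The converse is a familiar use of residual finiteness. If the condition holds, the manifold $M$ obtained by $+1$ surgery on $K$ has the same invariants $Z_{WRT}$ as $S^3$. For the Drinfeld centre of the category of vector spaces graded by a finite group $G$, one has $Z_{WRT}(M)=|\Hom(\pi_1M,G)|/|G|$ \cite{TV}. So $\pi_1M$ has no non-trivial finite quotient. Fundamental groups of compact 3-manifolds are residually finite \cite{AFW}, so $\pi_1M$ is trivial. By Property P \cite{KM}, $K$ is the unknot. Hence every one of its summands is trivial.
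\end{proof}

\subsection{Finite groups}

Let $\cat$ be the symmetric category of representations of a finite group $G$, so that $N=|G|$. In (\ref{handle}), the dual coupons on a 1-handle give an average over an element of $G$. The label $\Omega$ is the regular character, which imposes the relation given by a 2-handle and contributes a factor $|G|$. Taking $h_0=1$ and using $\chi(X)+\chi(\Gamma)=\chi(W)$, we find
$$I(W,\Gamma;x)=|G|^{\chi(W)/2-1}\sum_{\rho\colon\pi_1(W\setminus\Gamma)\to G}\ \prod_s{\rm tr}_{x_s}\rho(\mu_s).$$
For $G=S_3$ and the trivial label, this is $6$ for the unknotted sphere in $S^4$ and $12$ for the spun trefoil. By (\ref{surface}), no modular category separates these two spheres. Thus, outside the modular case, the invariant of theorem \ref{thminv} depends on global knotting, and is not determined by the signature and a neighbourhood of $\Gamma$.

\end{document}
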